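# Ramification breaks as radii of convergence in characteristic $p$: a short proof of Xiao's comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao proved that the Abbes–Saito conductors of a complete discretely valued field of characteristic $p$ agree with the differential conductors and with Borger's conductor, and deduced a Hasse–Arf theorem. We give a short, elementary proof for an arbitrary residue field. Each conductor is compared with the radius of convergence of a Taylor series in characteristic $p$. The passage to characteristic $0$ is an application of Newton's method.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a complete discretely valued field of characteristic $p>0$, with residue field $\kappa$, absolute Galois group $G_k$ and inertia group $I_k$. We treat the two filtrations of Abbes and Saito [AS02] together, using a parameter $\lambda\in\{0,1\}$. Thus $G^a_{k,0}$ is the non-logarithmic filtration and $G^a_{k,1}$ is the logarithmic one. For irrational $a$, put $G^a_{k,\lambda}=\bigcap_{a'<a}G^{a'}_{k,\lambda}$. Let $G^{a+}_{k,\lambda}$ be the closure of $\bigcup_{a'>a}G^{a'}_{k,\lambda}$.

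Let $\rho:G_k\to GL(V)$ be a continuous representation over a finite extension $F$ of $\mathbb Q_p$, with $\rho(I_k)$ finite. Put
$$\operatorname{cond}_\lambda(\rho)=\sum_{a>0}a\,\dim\big(V^{G^{a+}_{k,\lambda}}/V^{G^a_{k,\lambda}}\big).$$
The arithmetic conductors are $\operatorname{Art}_{\rm ar}=\operatorname{cond}_0$ and $\operatorname{Swan}_{\rm ar}=\operatorname{cond}_1$. Borger's conductor $\operatorname{Art}_B$ is recalled in §4, and the differential conductors in §6.

**Theorem A** (Xiao [Xi]).

1. *We have $\operatorname{Art}_{\rm ar}(\rho)=\operatorname{Art}_{\rm dif}(\rho)=\operatorname{Art}_B(\rho)$ and $\operatorname{Swan}_{\rm ar}(\rho)=\operatorname{Swan}_{\rm dif}(\rho)$. These numbers are nonnegative integers.*
2. *The group $G^a_{k,\lambda}/G^{a+}_{k,\lambda}$ is trivial for irrational $a$. It is abelian and killed by $p$ for rational $a>1-\lambda$.*

### 1.2. Previous proofs

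For perfect $\kappa$, the comparison with differential conductors is due to Christol–Mebkhout, Crew, Matsuda and Tsuzuki; see [Ke05, §5]. For general $\kappa$, Kedlaya [Ke07] defined the differential Swan conductor and proved its integrality. Chiarellotto and Pulita [CP] proved the comparison in rank one.

Xiao's proof of the general case has three main steps. He lifts the Abbes–Saito spaces to characteristic $0$, controlling connected components by Gröbner bases. He identifies the lifts with "thickening spaces", using specially constructed generators. He then applies Dwork's transfer theorem. The proof also uses the Christol–Mebkhout decomposition, the slope filtration theorem and Kedlaya's results on differential conductors.

The simplest approach to the arithmetic assertions that I know is Saito's. In [Sa23] he proves, also in mixed characteristic, that the non-logarithmic filtration is preserved by "tangentially dominant" extensions. This reduces the non-logarithmic arithmetic assertions to the case of a perfect residue field. His proof uses the special fibres of normalized models of the Abbes–Saito spaces, the cotangent complex, and fundamental groups of affine spaces. He treats the logarithmic graded quotients geometrically in [Sa09]. To reach the differential conductors by this route, one still needs the perfect residue field comparison and Kedlaya's theory.

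### 1.3. What is new

The new contribution is the proof, which uses none of the theorems listed in §1.2.

Write $k=\kappa((s))$, and normalize the valuation by $v(s)=1$. Choose a $p$-basis $(s_j)_{j\in J}$ of $\kappa$, possibly infinite. Put $s_0=s$ and $J^+=J\sqcup\{0\}$. Let $D_{j,n}$ be the $n$-th Hasse derivative with respect to $s_j$ (see §2). For a finite separable extension $l/k$, define
$$\beta_j(l/k)=\sup_{y\in l^\times,\ n\ge1}\frac{v(y)-v(D_{j,n}y)}{n},\qquad b_\lambda(l/k)=\sup\{\beta_0-\lambda,\ \beta_j\ (j\in J)\}.$$

**Theorem B.** *For real $a>1-\lambda$, the group $G^a_{k,\lambda}$ fixes $l$ if and only if $a>b_\lambda(l/k)$.*

We prove this directly, in characteristic $p$ and without special generators (§3). Theorem A then follows from two observations.

- Passing to Borger's field restricts a Taylor series to a generic curve, which preserves its radius of convergence (§4).
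- Convergence of a Taylor series is certified by two polynomials satisfying three strict inequalities. Such a certificate lifts to characteristic $0$ (§6), so no rigid space has to be lifted.

Several ideas are borrowed. Measuring ramification in a neighbourhood of the diagonal goes back to [AS03, Sa09, AS11] and underlies Xiao's thickening spaces; Theorem B is a coordinate form of that principle. Generic base change is due to Borger [Bo]. Kedlaya and Xiao also use tame base change to obtain integrality of Swan conductors.

### 1.4. What is quoted

We use the following definition and first properties from [AS02, §3].

Let $l/k$ be finite separable, with ramification index $e$ and uniformizer $t$. Choose a surjection
$$P=\mathcal O_k[u_0,\dots,u_r]\to\mathcal O_l,\qquad u_i\mapsto z_i,\quad z_0=t.$$
Let $\mathfrak a$ be its kernel, and let $h\in P$ lift $t^e/s$. For rational $a>0$, let $\mathcal X^a_\lambda$ be the affinoid subdomain of the closed unit polydisc defined by
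$$v(f(u))\ge a\quad(f\in\mathfrak a),\qquad v(u_0^e-s\,h(u))\ge a+\lambda. \tag{1}$$
Each $k$-embedding $\sigma:l\to k^{\rm sep}$ gives a point $\sigma z=(\sigma z_i)_i$ of $\mathcal X^a_\lambda$.

- **(AS1)** The closed normal subgroup $G^a_{k,\lambda}$ fixes $l$ if and only if the points $\sigma z$ lie in distinct geometric connected components of $\mathcal X^a_\lambda$. This defines the filtrations.
- **(AS2)** For $a>0$ these groups lie in $I_k$. Moreover $G^a_{k,0}=I_k$ for $0<a\le1$, and $G^{1+}_{k,0}$ is the wild inertia group.
- **(AS3)** If $\kappa$ is perfect and $a\ge1$, then $G^a_{k,0}$ is the classical upper ramification group of index $a-1$.

We also use classical ramification theory for perfect residue fields, including the integrality of Artin conductors [Se, IV and VI], and Cohen's structure theory [Ma, §§28–29]. The facts needed to define the other conductors are stated where those conductors are introduced.

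## 2. Taylor series in characteristic $p$

Throughout, $l/k$ is finite separable. We write $l=k(x)$ with $v(x)>0$, and let $f\in\mathcal O_k[X]$ be the minimal polynomial of $x$.

### 2.1. The Taylor homomorphism

Let $l[[\boldsymbol\delta]]$ be the ring of series $\sum c_\alpha\boldsymbol\delta^\alpha$ in variables $(\delta_j)_{j\in J^+}$ whose coefficients tend to $0$ in each fixed total degree. This condition is empty when $J$ is finite. The ring is complete for the filtration by order, so Hensel's lemma holds in it.

Let $q$ be a power of $p$. The monomials in $(s_j)_{j\in J}$ with exponents less than $q$ form a basis of $\kappa$ over $\kappa^q$. Hence $s_j\mapsto s_j+\delta_j$ defines a $\kappa^q$-algebra map $\kappa\to\kappa[\boldsymbol\delta]/(\boldsymbol\delta)^q$. These maps are compatible as $q$ grows. Call their limit $\tau$, and extend it to a homomorphism $k\to k[[\boldsymbol\delta]]$ by
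$$\tau\Big(\sum c_is^i\Big)=\sum\tau(c_i)(s+\delta_0)^i .$$

Write $\tau(y)=\sum D_\alpha(y)\boldsymbol\delta^\alpha$. The $D_\alpha$ are continuous and additive. For $c\in\kappa$, a monomial $\mathbf s^\gamma=\prod s_j^{\gamma_j}$, and $q>|\alpha|$, we have
$$D_\alpha(c^q\mathbf s^\gamma)=\tbinom{\gamma}{\alpha}c^q\mathbf s^{\gamma-\alpha}. \tag{2}$$
In particular,
$$D_\alpha\mathcal O_k\subset\mathcal O_k,\qquad v(D_\alpha y)\ge v(y)-\alpha_0\quad(y\in k). \tag{3}$$

By Hensel's lemma, $\tau$ extends to a homomorphism $l\to l[[\boldsymbol\delta]]$ whose constant term is the identity. We often use the accompanying uniqueness statement:

**(U)** A homomorphism from $l$ to a power series ring over a field is determined by its restriction to $k$ and its constant term.

Setting $\delta_j=\delta$ and the other variables equal to $0$ gives $\tau_j(y)=\sum_nD_{j,n}(y)\delta^n$. We have
$$D_\alpha=\prod_jD_{j,\alpha_j}. \tag{4}$$
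On $k$ this follows from (2). On $l$ it follows by applying (U) to a composite of finitely many $\tau_j$.

**Lemma 1** (Taylor's formula). *Let $\Lambda$ be a complete Noetherian local ring with maximal ideal $\mathfrak m$. Let $\phi,\psi:\mathcal O_k\to\Lambda$ be local homomorphisms that agree modulo $\mathfrak m$. Put $\epsilon_j=\psi(s_j)-\phi(s_j)$. Then*
$$\psi(c)=\sum_\alpha\phi(D_\alpha c)\,\epsilon^\alpha\qquad(c\in\mathcal O_k).$$

*Proof.* The right side converges and defines a local homomorphism $\psi'$. It agrees with $\psi$ on every $s_j$, and is congruent to $\psi$ modulo $\mathfrak m$. So $\psi'$ and $\psi$ agree modulo $\mathfrak m^q$ on $q$-th powers, hence on $\kappa=\kappa^q[s_j:j\in J]$. As $q$ is arbitrary, they agree on $\kappa$, and then by continuity on $\kappa[[s]]$. ∎

### 2.2. Newton pairs

Let $B$ be a ring that is complete for a multiplicative ultrametric norm. Let $g\in B[X]$ have coefficients of norm at most $1$. Call $(y,z)\in B^2$ a *Newton pair* for $g$ if
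$$y,\qquad 1-zg'(y),\qquad z^2g(y) \tag{5}$$
all have norm less than $1$.

In that case, iterating $u\mapsto u-zg(u)$ from $y$ converges to a root of $g$. Indeed, $|z|\ge1$, so $r=|zg(y)|<1$. On the ball $|u-y|\le r$ we have
$$g(u)-g(u')=(u-u')(g'(y)+\varepsilon),\qquad|\varepsilon|\le r.$$
So the map has Lipschitz constant at most $\max(|1-zg'(y)|,|z|r)<1$, and it preserves the ball.

For real $w>0$, call $\sum c_n\delta^n\in l[[\delta]]$ *$w$-convergent* if $v(c_n)+nw\to\infty$. Such series form a ring $l\langle\delta\rangle_w$, which is complete for the Gauss valuation $v_w=\min_n(v(c_n)+nw)$.

**Lemma 2.** *Let $j\in J^+$, let $w>v(s_j)$, and let $g=\tau_j(f)$, with $\tau_j$ applied to the coefficients. The following are equivalent.*

1. *$w>\beta_j(l/k)$.*
2. *$\tau_j(x)$ is $w$-convergent.*
3. *$g$ has a Newton pair $(y,z)$ in $l\langle\delta\rangle_w$ with $y,z\in l[\delta]$ and $y(0)=x$.*

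*Moreover $v(s_j)\le\beta_j<\infty$, and for each $w>0$ only finitely many $j$ have $\beta_j\ge w$.*

*Proof.* Clearly 1 implies 2.

Assume 2. By (3), $\tau_j$ embeds $k$ isometrically in $l\langle\delta\rangle_w$. So it maps $l=k[x]$ into that ring. Then $v_w\circ\tau_j$ is a valuation on $l$ extending that of $k$, so it equals $v$. This says that
$$\beta_j\le w. \tag{6}$$
Sufficiently long truncations of $\tau_j(x)$ and $\tau_j(1/f'(x))$ now give 3.

Assume 3. The three series (5) have bounded coefficients, so their Gauss valuations are continuous in $w$. Hence $(y,z)$ is still a Newton pair for some $w'$ with $v(s_j)<w'<w$. Newton's iteration gives a $w'$-convergent root of $g$ with constant term $x$. This root is $\tau_j(x)$. Applying (6) to $w'$ gives $\beta_j\le w'<w$, which is 1.

Since $D_{j,1}s_j=1$, we have $\beta_j\ge v(s_j)$. Finally, $(x,1/f'(x))$ is a Newton pair once the coefficients of $g-f$ satisfy $v_w>2v(f'(x))$. Because $\tau(f)$ has coefficients in $\mathcal O_k[[\boldsymbol\delta]]$, this holds for fixed $j$ and large $w$. It also holds for fixed $w$ and all but finitely many $j$. ∎

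In particular, the supremum defining $b_\lambda(l/k)$ is attained, and $b_\lambda\ge1-\lambda$. To a real number $a>1-\lambda$ we attach the *weights*
$$w_0=a+\lambda,\qquad w_j=a\quad(j\in J).$$
They satisfy $w_j>v(s_j)$ for all $j\in J^+$.

**Corollary 3.** *For $a>1-\lambda$, the following are equivalent.*

1. *$a>b_\lambda(l/k)$.*
2. *$\tau_j(x)$ is $w_j$-convergent for every $j\in J^+$.*
3. *$v(D_\alpha x)+w\cdot\alpha\to\infty$ as $\alpha$ runs over all multi-indices.*

*In that case, 3 holds with $x$ replaced by any $y\in l$.*

*Proof.* Lemma 2 shows that 1 and 2 are equivalent, and clearly 3 implies 2. Assume 1. By (4),
$$v(D_\alpha y)+w\cdot\alpha\ge v(y)+(a-b_\lambda)|\alpha|.$$
Since also $D_\alpha y\to0$ in each fixed degree, 3 follows for $y$. ∎

## 3. Proof of Theorem B

By compactness, the irrational case follows from the rational one. Let $a>1-\lambda$ be rational, with weights $w_j$. Put $\mathcal X=\mathcal X^a_\lambda$ and $d=[l:k]$, and keep the notation of §1.4.

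**Suppose that the points $\sigma z$ lie in distinct geometric components.** Choose a finite extension $C/k$ that contains the conjugates of $l$ and over which these components are defined. Fix $j\in J^+$, and put
$$B=C\langle\delta\rangle_{w_j},\qquad B'=l\otimes_{k,\tau_j}B .$$
Then $B'$ is free of rank $d$ over $B$. The elements $z_i\otimes1$ are integral over $\tau_j(\mathcal O_k)$, so they define a $C$-morphism from $\operatorname{Sp}B'$ to the unit polydisc.

This morphism lands in $\mathcal X_C$. Indeed, for $Q\in\mathfrak a$, the polynomial $\tau_j(Q)$ vanishes at $z\otimes1$, and the coefficients of $\tau_j(Q)-Q$ have Gauss valuation at least $a$. For $Q=u_0^e-sh$ they have Gauss valuation at least $a+\lambda$, because
$$\tau_j(sh)-sh=(\tau_js-s)\,\tau_j(h)+s\,(\tau_jh-h).$$
So the inequalities (1) hold.

The fibre $\delta=0$ of $\operatorname{Sp}B'$ maps onto the $d$ points $\sigma z$. Hence $\operatorname{Sp}B'$ has at least $d$ connected components. As $B$ is a domain, this forces $B'\cong B^d$. One of the resulting maps $l\to B$ has the inclusion $l\subset C$ as its constant term. By (U), this map is $\tau_j$. Thus $\tau_j(x)$ is $w_j$-convergent for every $j$, and $a>b_\lambda(l/k)$.

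**Conversely, suppose that $a>b_\lambda(l/k)$.** We construct a $k$-algebra map $l\to\mathcal O(\mathcal X)$ that separates the points $\sigma z$.

The reduced affinoid algebra $\mathcal O(\mathcal X)$ is complete for the supremum norm, which we write additively as $v_{\mathcal X}$. The $\mathfrak a$-adic completion $\widehat P$ of $P$ is a complete Noetherian local ring, with $\widehat P/\mathfrak a\widehat P=\mathcal O_l$. By (1), the map $P\to\mathcal O(\mathcal X)$ extends continuously to $\widehat P$. We have $v_{\mathcal X}\ge0$ on $\widehat P$, and $v_{\mathcal X}\ge a$ on $\mathfrak a\widehat P$.

By Cohen's theorem, $\widehat P$ has a coefficient field $\kappa'$. Its image is a coefficient field of $\mathcal O_l$, so $\mathcal O_l\cong\kappa'[[t]]$. Sending $t$ to $u_0$ therefore defines a section $\phi:\mathcal O_l\to\widehat P$. This section need not be $\mathcal O_k$-linear, and we correct it by Taylor's formula.

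Put $\epsilon_j=s_j-\phi(s_j)\in\mathfrak a\widehat P$. Then
$$v_{\mathcal X}(\epsilon_j)\ge w_j\qquad(j\in J^+).$$
This is clear for $j\in J$. For $j=0$, the unit $\gamma=\phi(t^e/s)$ satisfies $\gamma-h\in\mathfrak a\widehat P$ and
$$\gamma\epsilon_0=s(\gamma-h)-(u_0^e-sh),$$
so the bound follows from (1).

Since $w_0>1$, the element $\phi(s)=s(1-\epsilon_0/s)$ is invertible in $\mathcal O(\mathcal X)$. So $\phi$ extends to $l\to\mathcal O(\mathcal X)$, with $v_{\mathcal X}(\phi(y))\ge\lfloor v(y)\rfloor$. By Corollary 3, the series
$$\theta(y)=\sum_\alpha\phi(D_\alpha y)\,\epsilon^\alpha$$
converges and defines a ring homomorphism $\theta:l\to\mathcal O(\mathcal X)$. It is $k$-linear, by Lemma 1 applied to $\phi|_{\mathcal O_k}$ and the structure map $\mathcal O_k\to\widehat P$.

At the point $\sigma z$, all the $\epsilon_j$ vanish and $\phi(y)$ takes the value $\sigma y$. So $\theta(x)$ takes the value $\sigma x$ there. But $\theta(x)$ is a root of the separable polynomial $f$, so it is constant on each geometric component. The points $\sigma z$ therefore lie in distinct components. By (AS1), this proves Theorem B. ∎

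It follows that, in each finite Galois group, the filtrations are left continuous and eventually trivial. Hence
$$\operatorname{cond}_\lambda(\rho)=\int_0^\infty\operatorname{codim}V^{G^a_{k,\lambda}}\,da. \tag{7}$$
As $\rho(I_k)$ is finite, this depends only on the filtration of the inertia subgroup of one sufficiently large finite Galois group.

## 4. Base change and Borger's conductor

**Lemma 4.** *Let $k'/k$ be an extension of complete discretely valued fields in which $s$ remains a uniformizer, and let $l/k$ be finite Galois. Suppose that $b_\lambda(mk'/k')\le b_\lambda(m/k)$ for all intermediate fields $m$ of $l/k$. Then, for all $a>0$, the image of $G^a_{k',\lambda}$ in $\operatorname{Gal}(l/k)$ is contained in that of $G^a_{k,\lambda}$. If equality holds for all $m$, the images are equal.*

*Proof.* For $a>1-\lambda$, compare fixed fields using Theorem B.

In the remaining case, $\lambda=0$ and the groups are $I_{k'}$ and $I_k$. The first maps into the second. Suppose that equality holds and that $I_{k'}$ fixes $m$. Then $b_0(m/k)=b_0(mk'/k')=1$, so $m/k$ is tame by (AS2). Its ramification index is $1$, since $s$ is a uniformizer of $mk'$. So $I_k$ fixes $m$. ∎

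We record two simple cases.

**(a)** Let $k'=\kappa'((s))$, with $\kappa'/\kappa$ separable algebraic. The $p$-basis is unchanged, and the maps $\tau_j$ for $k'$ extend those for $k$. By Lemma 2, every $\beta_j$ is unchanged. So $G^a_{k',\lambda}$ maps isomorphically onto $G^a_{k,\lambda}$. In studying the filtrations we may therefore assume that $\kappa$ is separably closed.

**(b)** For a finite subset $J'\subset J$, let $k_{J'}=\kappa'((s))$ with $\kappa'=\kappa(s_j^{1/p^\infty}:j\in J\setminus J')$. Then $(s_j)_{j\in J'}$ is a $p$-basis of $\kappa'$. For the same reason as in (a), $\beta_j$ is unchanged for $j\in J'\cup\{0\}$. The supremum defining each $b_\lambda(m/k)$ is attained, so Lemma 4 and (7) give
$$\operatorname{cond}_\lambda(\rho|_{G_{k_{J'}}})\le\operatorname{cond}_\lambda(\rho),\quad\text{with equality for all sufficiently large }J'. \tag{8}$$

Borger's *generic residual perfection* has the following description [Bo, §1]. It is $k^g=\kappa^g((s))$, where $\kappa^g$ is the perfection of the rational function field $\kappa(u_{j,i}:j\in J,\ i\ge1)$. The embedding $k\to k^g$ induces the inclusion on residue fields and satisfies
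$$s\mapsto s,\qquad s_j\mapsto\bar s_j+\sum_{i\ge1}u_{j,i}s^i\quad(j\in J).$$
Here $\bar s_j$ is $s_j$ viewed in $\kappa^g$. By definition, $\operatorname{Art}_B(\rho)$ is the classical Artin conductor of $\rho|_{G_{k^g}}$. By (AS3), it equals $\operatorname{cond}_0(\rho|_{G_{k^g}})$.

**Proposition 5.** *For every finite separable $l/k$, we have $b_0(lk^g/k^g)=b_0(l/k)$.*

*Proof.* The Taylor homomorphism $\tau^g$ of $k^g$ has one variable $\delta$. It is $\kappa^g$-linear and sends $s$ to $s+\delta$. Regard $k$ as a subfield of $k^g$, and put $\epsilon_j=\tau^g(s_j)-s_j$. Then
$$\epsilon_0=\delta,\qquad\epsilon_j=\sum_{i\ge1}U_{j,i}\delta^i\quad(j\in J),$$
where $U_{j,i}\in\mathcal O_{k^g}$ has residue $u_{j,i}$. By Lemma 1 and (U), we have $\tau^g(x)=\sum D_\alpha(x)\epsilon^\alpha$. The coefficient of $\delta^n$ is therefore
$$C_n=\sum_{|\alpha|\le n}D_\alpha(x)\,Q_{\alpha,n}(U),$$
where $Q_{\alpha,n}\in\mathbb F_p[U]$ is the coefficient of $\delta^n$ in $\epsilon^\alpha$.

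For fixed $n$, a monomial $\prod U_{j,i}^{n_{j,i}}$ occurs in at most one $Q_{\alpha,n}$, since necessarily
$$\alpha_j=\sum_in_{j,i}\quad(j\in J),\qquad\alpha_0=n-\sum_{j,i}i\,n_{j,i}.$$
If $|\alpha|=n$, then $Q_{\alpha,n}=\prod_{j\in J}U_{j,1}^{\alpha_j}\neq0$.

The residues $u_{j,i}$ are algebraically independent over the residue field of $l$. So the valuation of a convergent $l$-linear combination of monomials in $U$ is the least valuation of its coefficients. With $\mu_n=\min_{|\alpha|=n}v(D_\alpha x)$, this gives
$$\min_{i\le n}\mu_i\le v(C_n)\le\mu_n .$$
Hence, for $a>1$, we have $v(C_n)+an\to\infty$ if and only if $\mu_n+an\to\infty$. Now apply Corollary 3 to both extensions. ∎

By Lemma 4, $G^a_{k^g,0}$ maps onto $G^a_{k,0}$ for all $a>0$. Therefore
$$\operatorname{Art}_{\rm ar}(\rho)=\operatorname{Art}_B(\rho)\in\mathbb Z_{\ge0}. \tag{9}$$
Also, every $b_0(l/k)$ is rational, since classical upper breaks are rational.

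## 5. Swan conductors and graded quotients

By §4(a), we may assume in this section that $\kappa$ is separably closed.

### 5.1. Tame base change

For $n$ prime to $p$, let $k_n=\kappa((s'))$ with $s'^n=s$. Its normalized valuation is $nv$. For $j\in J$ the series $\tau_j(x)$ is unchanged, so Lemma 2 gives $\beta_j(lk_n/k_n)=n\beta_j(l/k)$.

For $j=0$, (U) shows that the new Taylor series is obtained from the old one by the substitution
$$\delta/s=(1+\delta'/s')^n-1 .$$
The series $(1+Z)^n-1$ is invertible under composition in $\mathbb F_p[[Z]]$. So the substitution identifies the discs $v(\delta/s)\ge c$ and $v(\delta'/s')\ge c$, for every $c>0$. Thus $\beta_0-1$ is also multiplied by $n$, and
$$b_0(lk_n/k_n)=\max\{n(\beta_0-1)+1,\ n\beta_j\ (j\in J)\},$$
where the $\beta$'s are those of $l/k$. Consequently,
$$b_0(lk_n/k_n)-n\,b_1(l/k)\ \text{ lies in }[0,1],\text{ and lies in }\{0,1\}\text{ for large }n. \tag{10}$$

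In particular, every $b_1(l/k)$ is rational. For irrational $a$, Theorem B and (AS2) now show that $G^a_{k,\lambda}$ and $G^{a+}_{k,\lambda}$ fix the same fields. So these groups are equal.

### 5.2. Integrality of the Swan conductor

Here $\rho$ has finite image. By additivity, we may assume that it is a nontrivial, irreducible, faithful representation of $G=\operatorname{Gal}(l/k)$. The invariants of a normal subgroup form a subrepresentation, so (7) gives $\operatorname{cond}_\lambda(\rho)=b_\lambda(l/k)\dim V$.

For $n$ prime to $p|G|$, we have $\operatorname{Gal}(lk_n/k_n)=G$. So $b_0(lk_n/k_n)\dim V$ is an Artin conductor, and is an integer by (9). By (10), $n\operatorname{Swan}_{\rm ar}(\rho)$ is an integer for all large such $n$. Taking two coprime values of $n$ gives $\operatorname{Swan}_{\rm ar}(\rho)\in\mathbb Z_{\ge0}$.

### 5.3. The graded quotients

Let $a>1-\lambda$. Let $l/k$ be a finite Galois extension fixed by $G^{a+}_{k,\lambda}$, so that $b_\lambda(l/k)\le a$. It suffices to show that the image $H$ of $G^a_{k,\lambda}$ in $G=\operatorname{Gal}(l/k)$ is abelian and killed by $p$.

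We use a classical observation. Let $\Gamma$ be the Galois group of a finite extension of complete discretely valued fields of characteristic $p$ with perfect residue fields. Let $t$ be a uniformizer of the larger field. For $i\ge1$ and $\sigma\in\Gamma_i$, the operator $\sigma-1$ maps $(t^{i+1})$ into $(t^{2i+1})$. So $\sigma\mapsto\sigma t-t$ embeds $\Gamma_i/\Gamma_{2i}$ in the $\mathbb F_p$-vector space $(t^{i+1})/(t^{2i+1})$.

It is thus enough to find such a $\Gamma\subset G$ and an $i\ge1$ with $H\subset\Gamma_i$ and $\Gamma_{2i}=1$. Recall that $\Gamma^u=\Gamma_{\lceil\psi(u)\rceil}$, where the Herbrand function $\psi$ vanishes at $0$ and has slopes between $1$ and $|\Gamma|$ for $u\ge0$.

If $\lambda=0$, take $\Gamma=\operatorname{Gal}(lk^g/k^g)$ and $i=\lceil\psi(a-1)\rceil$. By §4, $H=\Gamma_i$ and $\Gamma_{i+1}=1$.

If $\lambda=1$, take $\Gamma=\operatorname{Gal}(l\,(k_n)^g/(k_n)^g)$, with $n$ large and prime to $p$. Let $u>0$. By Theorem B and Proposition 5, $\Gamma^u$ fixes an intermediate field $m$ of $l/k$ if and only if $u+1>b_0(mk_n/k_n)$. By (10), every $m$ fixed by $\Gamma^{na-1}$ has $b_1(m/k)<a$, and $\Gamma^{na+1}$ fixes $l$. Hence
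$$H\subset\Gamma^{na-1},\qquad\Gamma^{na+1}=1 .$$
Put $i=\lceil\psi(na-1)\rceil\ge na-1$. For large $n$ we have $\psi(na+1)\le i+2|G|\le2i$, so $\Gamma_{2i}=1$.

This proves part 2 of Theorem A.

## 6. The differential conductors

### 6.1. Definitions

We recall the construction of [Ke07, §§2–3] and [Xi, §2]. As there, we first make an unramified extension so that $\kappa$ contains the residue field of $F$.

When $J$ is infinite, the differential conductors are defined by passing to the fields $k_{J'}$ and taking the supremum over finite $J'$ [Ke07, §3.5]. By (8), the comparison for finite $J$ implies the general one, and shows that the supremum is attained for all large $J'$. **So assume that $J$ is finite.**

Let $\varpi$ be a uniformizer of $F$. Let $\mathcal O_K$ be a complete discrete valuation ring over $\mathcal O_F$ with uniformizer $\varpi$ and residue field $\kappa$, obtained from a Cohen ring by extension of scalars. Normalize $|p|=p^{-1}$. Lift $s_j$ to $S_j$ in the Cohen ring for $j\in J$, and let $S_0=S$ be a variable. For $0<\eta<1$, put
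$$A=\mathcal O_K[[S]],\qquad R_\eta=\Big\{\sum_{i\in\mathbb Z}c_iS^i:\ c_i\in\mathcal O_K,\ |c_i|\eta^i\to0\Big\},\qquad R=\bigcup_\eta R_\eta .$$
Let $E_\eta\supset R_\eta$ be the completion of $K(S)$ for the $\eta$-Gauss norm $|\cdot|_\eta$.

The integral Robba ring $R$ is a henselian discrete valuation ring with residue field $k$ [Ke05, §3]. Let $R_l$ be its finite unramified extension with residue field $l$. A bar denotes reduction modulo $\varpi$.

The derivations $\partial_j=\partial/\partial S_j$ give Taylor series
$$\tilde\tau_j(Y)=\sum_n\frac{\partial_j^n(Y)}{n!}\,\delta^n .$$
The operators $\partial_j^n/n!$ preserve $A$, and have norm at most $|S_j|_\eta^{-n}$ on $E_\eta$ [Ke07, §2.2]. By Lemma 1, $\tilde\tau_j|_A$ reduces to $\tau_j|_{\mathcal O_k}$.

If $\rho$ factors through $G=\operatorname{Gal}(l/k)$, its differential module is $(V\otimes_{\mathcal O_F}R_l)^G$, with the $\partial_j$ acting on $R_l$. In general the module is defined by unramified descent [Ke07, §3.3]. It is additive in $V$, and extension of scalars to the ring $R$ attached to $\kappa^{\rm sep}((s))$ turns it into the module of $\rho|_{I_k}$. For $\eta$ near $1$, it gives a differential module $\mathcal E_\eta(V)$ over $E_\eta$.

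For a nonzero differential module $N$ over $E_\eta$, put
$$r_j(N)=\frac{p^{-1/(p-1)}}{|\partial_j|_{N,\rm sp}}=\lim_{n\to\infty}\big|\partial_j^n/n!\big|_N^{-1/n},$$
where $|\cdot|_N$ is an operator norm. One has $r_j(N)\le|S_j|_\eta$ [Ke10, Chapters 6 and 9]. For $r<|S_j|_\eta$, the definition and the Leibniz rule give:

**(R)** If $r<r_j(N)$, then $\tilde\tau_j$ of every element of $N$ converges on $|\delta|\le r$. If $\tilde\tau_j$ of every element of a basis converges there, then $r\le r_j(N)$.

In particular, $r_j(N)$ is unchanged by the extension of scalars above. Put
$$b_\lambda(N)=\max\{\log_\eta r_0(N)-\lambda,\ \log_\eta r_j(N)\ (j\in J)\}\ \ge\ 1-\lambda .$$
Then $\operatorname{Art}_{\rm dif}(\rho)$, for $\lambda=0$, and $\operatorname{Swan}_{\rm dif}(\rho)$, for $\lambda=1$, are given by
$$\lim_{\eta\to1^-}\ \sum_Nb_\lambda(N)\dim N, \tag{11}$$
where $N$ runs over the Jordan–Hölder factors of $\mathcal E_\eta(V/V^{I_k})$.

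Kedlaya and Xiao show that this sum is constant near $1$, and take the constant as the definition. We do not need that fact. We show directly that the limit exists and equals $\operatorname{cond}_\lambda(\rho)$.

### 6.2. Norms and reduction

Let $l/k$ be finite Galois with group $G$.

**Lemma 6.** *The ring $R_l$ is an increasing union of finite free $R_\eta$-algebras $R_{l,\eta}$ with the following properties. For $\eta$ near $1$, $L_\eta=R_{l,\eta}\otimes_{R_\eta}E_\eta$ is a Galois field extension of $E_\eta$ with group $G$. Its absolute value satisfies:*

(a) *$|Y|_\eta\ge\eta^{v(\bar Y)}$ for all $Y\in R_{l,\eta}$.*

(b) *Given $Y\in R_l$ and a real number $c\le v(\bar Y)$, we have $|Y|_\eta\le\eta^c$ for all $\eta$ near $1$.*

*Proof.* First let $l=k$ and $Y=\sum c_iS^i\in R_{\eta_0}$. Then (a) is clear. In (b), only the terms with $i<c$ matter, and these have $|c_i|<1$. All but finitely many satisfy $|c_i|\eta^{i-c}\le1$ at $\eta=\eta_0$, hence for all larger $\eta$. The others satisfy it for $\eta$ near $1$.

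In general, write $\mathcal O_l=\kappa_l[[t]]$. Put $A_l=\mathcal O_L[[T]]$, where $\mathcal O_L$ is attached to $\kappa_l$ as $\mathcal O_K$ is to $\kappa$. Since $\mathcal O_K$ is $\varpi$-adically formally smooth over $\mathcal O_F$, the inclusion $\mathcal O_k\subset\mathcal O_l$ lifts to an $\mathcal O_F$-algebra map $A\to A_l$ sending $S$ to $T^e$ times a unit.

Let $(e_i)$ be the family of products $CT^n$, where $0\le n<e$ and $C\in\mathcal O_L$ runs over lifts of a basis of $\kappa_l/\kappa$. The $\bar e_i$ form an orthogonal basis of $\mathcal O_l$ over $\mathcal O_k$. So the $e_i$ form a basis of $A_l$ over $A$. Thus $A_l\otimes_AR$ is finite free over $R$ with reduction $l$, and is therefore $R_l$. Put $R_{l,\eta}=A_l\otimes_AR_\eta$.

Give $A_l$ the $\eta^{1/e}$-Gauss norm. The map $A\to A_l$ does not increase norms. On associated graded rings it is
$$\kappa[\varpi,S]\to\kappa_l[\varpi,T],\qquad S\mapsto uT^e,\quad u\in\kappa_l^\times .$$
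The leading forms of the $e_i$ are a basis for this extension. Hence
$$\Big|\sum a_ie_i\Big|_\eta=\max_i|a_i|_\eta\,\eta^{v(\bar e_i)}$$
for $a_i\in A$. Passing to fractions and limits gives the same formula for $a_i\in E_\eta$.

So $L_\eta$ embeds in the completed fraction field of $A_l$, and is a field of degree $|G|$ over $E_\eta$. The formula also reduces (a) and (b) to the case $l=k$. Finally, the matrices by which $G$ acts on $R_l$ have entries in $R_\eta$ for $\eta$ near $1$. So $G$ acts faithfully on $L_\eta$. ∎

### 6.3. Lifting convergence

Let $m$ be an intermediate field of $l/k$. Now write $m=k(x)$ with $v(x)>0$, and let $f$ be the minimal polynomial of $x$. Lift $f$ to a monic $\tilde f\in A[X]$, and let $\tilde x\in R_l$ be the root of $\tilde f$ lifting $x$. The elements $x$ and $\tilde x$ have the same stabilizer in $G$. So $E_\eta(\tilde x)$ is the subfield of $L_\eta$ corresponding to $m$.

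**Proposition 7.** *Fix $j\in J^+$ and $w>v(s_j)$. For all $\eta$ near $1$, the series $\tilde\tau_j(\tilde x)$ converges on $|\delta|\le\eta^w$ if and only if $\tau_j(x)$ is $w$-convergent.*

*Proof.* The series $\tilde\tau_j(\tilde x)$ is the unique root of $\tilde g=\tilde\tau_j(\tilde f)$ with constant term $\tilde x$. For $\eta$ near $1$, both $\tilde x$ and $1/\tilde f'(\tilde x)$ lie in $R_{l,\eta}$. By Hensel's lemma, the series then lies in $R_{l,\eta}[[\delta]]$, and it reduces to $\tau_j(x)$. If it converges on $|\delta|\le\eta^w$, Lemma 6(a) shows that $\tau_j(x)$ is $w$-convergent.

Conversely, suppose that $\tau_j(x)$ is $w$-convergent. Take a Newton pair $(y,z)$ as in Lemma 2, and lift it to $Y,Z\in R_l[\delta]$ with $Y(0)=\tilde x$. Let $W=\sum W_n\delta^n$ be any of the three series
$$Y,\qquad1-Z\tilde g'(Y),\qquad Z^2\tilde g(Y).$$
Then $v(\bar W_n)+nw>0$ for all $n$.

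The coefficients of $\tilde g$ lie in $A[[\delta]]$, so all the $W_n$ lie in one finitely generated $A$-submodule of $R_l$. By Lemma 6(b), there is a constant $C$ such that $|W_n|_\eta\le\eta^{-C}$ for all $n$ and all $\eta$ near $1$. So $|W_n|_\eta\,\eta^{nw}$ tends to $0$, and is less than $1$ for $n>C/w$. For the finitely many remaining $n$, Lemma 6(b) makes it less than $1$ when $\eta$ is near $1$.

Thus $(Y,Z)$ is a Newton pair for $\tilde g$ in the ring of series over $L_\eta$ that converge on $|\delta|\le\eta^w$. Newton's iteration gives a root in that ring with constant term $\tilde x$. This root is $\tilde\tau_j(\tilde x)$. ∎

### 6.4. End of the proof

The groups $G^a_{k,\lambda}$ are normal and act on $V$ through finite groups. So $V/V^{I_k}$ is a finite direct sum of representations $V_b$ that are *pure of break* $b\ge1-\lambda$. This means that, for $a>1-\lambda$, the group $G^a_{k,\lambda}$ acts trivially on $V_b$ if $a>b$, and has no nonzero invariants if $a\le b$. By (7),
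$$\operatorname{cond}_\lambda(\rho)=\sum_bb\dim V_b .$$
In view of (11), it remains to prove the following.

**Proposition 8.** *Let $V$ be pure of break $b$, and let $b'>b$. For all $\eta$ near $1$, every nonzero subquotient $N$ of $\mathcal E_\eta(V)$ satisfies $b\le b_\lambda(N)\le b'$.*

*Proof.* Extension of scalars takes subquotients to subquotients and preserves radii. By §4(a), we may therefore assume that $\kappa$ is separably closed. Then $V$ is a representation of some $G=\operatorname{Gal}(l/k)$, and
$$M=\mathcal E_\eta(V)=(V\otimes_FL_\eta)^G .$$

The module $M$ is semisimple. Indeed, $M\otimes L_\eta=V\otimes L_\eta$ is a trivial differential module, hence semisimple. Given a submodule $M'\subset M$, choose a horizontal projector onto $M'\otimes L_\eta$ and average its $G$-conjugates. The average descends to a projector onto $M'$. So we may assume that $N\subset M$.

Fix $a>1-\lambda$, with weights $w_j$, and let $G^a$ be the image of $G^a_{k,\lambda}$ in $G$. Call an element of $L_\eta$ or of $V\otimes L_\eta$ *$a$-analytic* if, for every $j$, its series $\tilde\tau_j$ converges on $|\delta|\le\eta^{w_j}$.

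The $a$-analytic elements of $L_\eta$ form a ring containing $E_\eta$, hence an intermediate field. Apply Proposition 7 to the finitely many pairs $(m,j)$. By Corollary 3, for $\eta$ near $1$ this field contains the subfield corresponding to $m$ exactly when $a>b_\lambda(m/k)$. By Theorem B, it is therefore $L_\eta^{G^a}$. So the $a$-analytic elements of $M$ are
$$(V\otimes L_\eta^{G^a})^G=(V^{G^a}\otimes L_\eta)^G .$$

Take $a=b'$. Then every element of $N$ is $a$-analytic, so $b_\lambda(N)\le b'$ by (R).

The lower bound is automatic if $b=1-\lambda$. Otherwise take $a=b$. Then no nonzero element of $N$ is $a$-analytic, so $b_\lambda(N)\ge b$ by (R). ∎

Hence $\operatorname{Art}_{\rm dif}=\operatorname{Art}_{\rm ar}$ and $\operatorname{Swan}_{\rm dif}=\operatorname{Swan}_{\rm ar}$. Together with (9) and §5, this proves Theorem A. ∎
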